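\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bt}{b^{(2)}}
\newcommand{\ind}[1]{{\uparrow}^{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title[Cohomology at infinity of groups of type $F_\infty$]{Cohomology at infinity and $\ell^2$-Betti numbers of groups of type $F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

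\begin{document}

\begin{abstract}
We determine the sets of degrees in which a group of type $F_\infty$ can have non-trivial cohomology with group ring coefficients, and the sequences of integers which occur as the $\ell^2$-Betti numbers of such a group. In both cases, the only restriction is computability from the second Turing jump. In particular, both invariants can be non-zero in every positive degree. We also give explicit torsion-free examples of this, built from Thompson's group $F$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A group $G$ is of type $F_\infty$ if it has a classifying space with finitely many cells in each dimension. Two graded invariants measure the large scale topology of the universal cover of this space. The first is $H^*(G;\ZZ G)$, often called the cohomology at infinity of $G$. The second is the sequence of $\ell^2$-Betti numbers $\bt_n(G)$. If $G$ has a finite classifying space, both vanish above its dimension. They also vanish in all large degrees for linear and for elementary amenable groups of type $F_\infty$, since Kropholler and Mislin \cite{KMi} showed that these act properly on finite dimensional contractible complexes. In 1984, Brown and Geoghegan \cite{BG} proved that Thompson's group $F$, which is torsion-free and of infinite cohomological dimension, is of type $F_\infty$. This left room for cohomology at infinity in infinitely many degrees, but they found that $H^n(F;\ZZ F)=0$ for all $n$. The $\ell^2$-Betti numbers of $F$ vanish as well \cite[Theorem 7.10]{L02}, and so do those of many of its relatives \cite{ST}.

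Which values can the two invariants take? Much is known when only finitely many degrees are involved. L\"uck realized every finite sequence of non-negative rational numbers, followed by zeros, as the $\ell^2$-Betti numbers in positive degrees of a group of type $F_\infty$ \cite[Example 6.2]{L09}. Right-angled Artin groups and graph products supply many computations of $H^*(G;\ZZ G)$ \cite{JM,DO}. Infinite sequences of $\ell^2$-Betti numbers are easy to produce with infinite free products. Fournier-Facio and Sun \cite{FFS} can even embed any countable torsion-free group in a finitely generated simple group without changing its homology in degrees at least $3$, but the resulting groups are not finitely presented. For type $F_\infty$, there are only countably many groups, so most sequences cannot occur, and the problem is to say which ones do. We have not found a group of type $F_\infty$ in the literature for which either invariant was shown to be non-zero in infinitely many degrees.

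In this article, we solve the problem for the set of degrees in which $H^*(G;\ZZ G)$ is non-zero and for integer sequences of $\ell^2$-Betti numbers. For sequences of real numbers, we obtain a necessary and a sufficient condition, but no characterization.

\subsection{Structure of the article}

Section \ref{s:prelim} collects the facts from homological algebra and computability theory that we need. The only recent ingredient is the theorem of OpenAI \cite{OAI} that every finitely presented group embeds in a group of type $F_\infty$. The corresponding statement for each type $F_n$ was proved by Bartholdi and Mikhailov \cite{BM}.

In Section \ref{s:negl}, we call a group of type $F_\infty$ negligible if both invariants vanish in all degrees. When a group acts on a contractible complex, cells with negligible stabilizer can be ignored in computing them. As a first illustration, we obtain an explicit torsion-free group $G$ of type $F_\infty$ with $H^n(G;\ZZ G)\cong\ZZ G$ and $\bt_n(G)=1$ for every $n\geq1$. This part does not depend on \cite{OAI}.

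Section \ref{s:main} contains the proof of the following result. Here $\emptyset''$ is the halting problem for machines which have the ordinary halting problem as an oracle.

\begin{thm*}\leavevmode
\begin{itemize}
\item[i)] A set of positive integers is of the form $\{n\geq1\mid H^n(G;\ZZ G)\neq0\}$ for a group $G$ of type $F_\infty$ if and only if it is computable from $\emptyset''$.
\item[ii)] A sequence $(a_n)_{n\geq1}$ of non-negative integers is of the form $(\bt_n(G))_{n\geq1}$ for a group $G$ of type $F_\infty$ if and only if it is computable from $\emptyset''$. In that case, $G$ can be chosen such that $H^n(G;\ZZ G)$ is a free $\ZZ G$-module of rank $a_n$ for all $n\geq1$.
\item[iii)] Every sequence of non-negative rational numbers computable from $\emptyset''$ is of the form $(\bt_n(G))_{n\geq1}$ for a group $G$ of type $F_\infty$.
\end{itemize}
\end{thm*}

The construction goes as follows. An HNN extension of a negligible group $U$ has the invariants of its edge groups, shifted up by one degree. It also has one more degree of finiteness than its edge groups. We build groups $G_1,G_2,\ldots$ such that $G_n$ is an HNN extension of $U$ whose edge groups are $G_{n+1}$ and finitely many further groups encoding $a_n$. Then all the $G_n$ are of type $F_\infty$, and $G_1$ has the desired invariants. Each group is defined in terms of the next one, so the sequence cannot be constructed by induction. We obtain all its terms at once from Kleene's recursion theorem. To get from computable sequences to $\emptyset''$, we let the existence of an edge depend on one undecidable condition, and the negligibility of its edge group on another.

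Shifting ordinary homology by splitting over a subgroup of an acyclic group is a classical device of Baumslag, Dyer and Heller \cite{BDH}. It was combined with Higman's embedding theorem by Baumslag, Dyer and Miller \cite{BDM}, and recently used for groups of type $F_n$ in \cite{Hom}. Negligible groups play the role of the acyclic groups here. Iterated halting problems also appear in the work of Nabutovsky and Weinberger \cite{NW} on ordinary Betti numbers of finitely presented groups. We compare the two situations in Subsection \ref{ss:appl}.

\subsection{Notation and conventions}

The set $\NN$ contains $0$. Coefficient modules are left modules, so $H^n(G;\ZZ G)$ is a right $\ZZ G$-module. If $H\leq G$ and $M$ is a right $\ZZ H$-module, we write $M\ind{G}$ for $M\otimes_{\ZZ H}\ZZ G$. In a $G$-CW-complex, the stabilizer $G_\sigma$ of a cell $\sigma$ fixes $\sigma$ pointwise. We abbreviate ``recursively enumerable'' to r.e.

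\section{Preliminaries}\label{s:prelim}

Everything in this section is known. We include the short arguments that we need in a specific form.

\subsection{Finiteness properties}

A group is of type $F_m$ if it has a classifying space with finite $m$-skeleton. Every group is of type $F_0$, and a group is of type $F_\infty$ if and only if it is of type $F_m$ for all $m$ \cite[Proposition 7.2.2]{Geo}. We use the following criterion of Brown \cite{Br87}, see also \cite[Theorem 7.3.1]{Geo}.

\begin{thm}\label{t:brown}
Let $X$ be a contractible $G$-CW-complex with finitely many orbits of cells in each dimension. If the stabilizer of every $p$-cell with $p\leq m$ is of type $F_{m-p}$, then $G$ is of type $F_m$.
\end{thm}

\subsection{The two invariants}

Let $H\leq G$ be of type $F_\infty$. Then $\ZZ$ has a resolution by finitely generated free $\ZZ H$-modules. Since $\ZZ G$ is free over $\ZZ H$, it follows that
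\begin{equation}\label{e:ind}
H^q(H;\ZZ G)\cong H^q(H;\ZZ H)\ind{G}.
\end{equation}

Let $\calN(G)$ be the group von Neumann algebra and let $\dim$ be L\"uck's dimension function for arbitrary $\calN(G)$-modules. It is additive on short exact sequences \cite[Theorem 6.7]{L02}. By definition, $\bt_q(G)=\dim H_q(G;\calN(G))$. For every subgroup $H\leq G$, we have \cite[Theorem 6.29]{L02}
\begin{equation}\label{e:ind2}
\dim H_q(H;\calN(G))=\bt_q(H).
\end{equation}
The K\"unneth formula $\bt_n(G\times H)=\sum_{p+q=n}\bt_p(G)\,\bt_q(H)$ holds \cite[Theorem 6.54]{L02}. If $H$ is finite, then both invariants vanish in positive degrees, while $H^0(H;\ZZ H)\cong\ZZ$ and $\bt_0(H)=1/|H|$.

\subsection{The arithmetical hierarchy}

Our reference is \cite{Soa}. A predicate is $\Sigma_1$ if it is r.e., and $\Pi_1$ if its negation is. It is $\Sigma_2$ if it has the form $\exists y\,\forall z\,R$ with $R$ computable, and $\Pi_2$ if its negation has this form. By Post's theorem, the $\Sigma_2$ predicates are exactly those which are r.e.\ relative to the halting problem $\emptyset'$. All $\Sigma_2$ and $\Pi_2$ predicates can be decided with the oracle $\emptyset''$.

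We say that a set or a function is $\Delta_3$ if it is computable from $\emptyset''$. By the limit lemma, a function $f$ is $\Delta_3$ if and only if there is a function $g$ computable from $\emptyset'$ such that, for each $n$, we have $g(n,s)=f(n)$ for all large $s$.

\begin{lem}\label{l:witness}
For every $\Sigma_2$ predicate $P(x)$ there is a $\Pi_1$ predicate $P'(x,w)$ such that $P'(x,w)$ holds for exactly one $w$ if $P(x)$ is true, and for no $w$ otherwise.
\end{lem}
\begin{proof}
Write $P(x)$ as $\exists y\,\forall z\,R(x,y,z)$. Let $w$ range over codes of finite sequences $(z_0,\ldots,z_{y-1})$ with $y\geq 0$. Let $P'(x,w)$ say that $R(x,y,z)$ holds for all $z$ and that, for each $i<y$, the number $z_i$ is the least $z$ for which $R(x,i,z)$ fails. This is a $\Pi_1$ predicate. It forces $y$ to be the least witness for $P(x)$, and it determines the $z_i$.
\end{proof}

Fix a standard numbering $W_0,W_1,\ldots$ of the r.e.\ sets of group words in the letters $x_0,x_1,\ldots$ and set
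\[P_e:=\langle x_0,x_1,\ldots\mid W_e\rangle.\]
We call a family of groups $S_\alpha$, indexed by tuples of natural numbers, \emph{uniformly presented} if $S_\alpha=P_{d(\alpha)}$ for a computable function $d$. These presentations have infinitely many generators, even if the groups happen to be finitely generated. We use Kleene's recursion theorem \cite[Theorem II.3.1]{Soa} in the following form.

\begin{thm}\label{t:kleene}
Let $\calR(e)$ be a set of words for each $e\in\NN$, and assume that the set $\{(e,r)\mid r\in\calR(e)\}$ is r.e. Then there is an $e$ with $W_e=\calR(e)$.
\end{thm}

\subsection{A universal group}

\begin{thm}[\cite{OAI}]\label{t:oai}
Every finitely presented group embeds in a group of type $F_\infty$.
\end{thm}

We need embeddings which can be computed from the index of a presentation alone.

\begin{prop}\label{p:univ}
There are a group $K$ of type $F_\infty$, a finite presentation $\langle Y\mid R\rangle$ of $U:=K\times F$ and a computable function $u$ from $\NN^2$ to words in $Y$ with the following property: For every $e$, the assignment $x_i\mapsto u(e,i)$ defines an injective homomorphism $P_e\rightarrow U$.
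\end{prop}
\begin{proof}
The free product $P$ of all the $P_e$ has an r.e.\ presentation on generators indexed by $\NN^2$. List them computably as $y_1,y_2,\ldots$. By the Higman--Neumann--Neumann construction \cite[Theorem IV.3.1]{LS}, the group $P$ embeds in
\[P':=\big\langle P,a,b,t\ \big|\ t^{-1}at=b,\ \ t^{-1}b^{-k}ab^kt=y_ka^{-k}ba^k\ \ (k\geq1)\big\rangle.\]
The relations express $y_k$ as a word in $a$ and $t$ which is computable from $k$. Hence $P'$ has an r.e.\ presentation on $a$ and $t$. By Higman's embedding theorem \cite{Hig} and Theorem \ref{t:oai}, it embeds in a group $K$ of type $F_\infty$. Choose a finite presentation of $K\times F$ and words representing the images of $a$ and $t$. Substituting these two words into the expressions for the $y_k$ defines $u$.
\end{proof}

\section{Negligible groups}\label{s:negl}

\subsection{Basic definitions}

\begin{defi}
A group $H$ is \emph{negligible} if it is of type $F_\infty$ and satisfies $H^q(H;\ZZ H)=0$ and $\bt_q(H)=0$ for all $q\geq0$.
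\end{defi}

Thompson's group $F$ is negligible by \cite{BG} and \cite[Theorem 7.10]{L02}. The trivial group is not, because of the degree $q=0$.

\begin{lem}\label{l:prod}
If $K$ is of type $F_\infty$, then $K\times F$ is negligible.
\end{lem}
\begin{proof}
The product is of type $F_\infty$, and its $\ell^2$-Betti numbers vanish by the K\"unneth formula. By \eqref{e:ind}, we have $H^q(F;\ZZ[K\times F])=0$ for all $q$. Now apply the Lyndon--Hochschild--Serre spectral sequence for the normal subgroup $F$.
\end{proof}

\subsection{Actions with negligible stabilizers}

All our computations rest on the next proposition.

\begin{prop}\label{p:cells}
Let $X$ be a contractible $G$-CW-complex with finitely many orbits of cells in each dimension and with stabilizers of type $F_\infty$. Let $X'$ be a $G$-subcomplex which contains the boundary of every cell of $X$ and whose cells have negligible stabilizers. Let $\Sigma$ be a set of representatives for the orbits of cells outside $X'$. Then $G$ is of type $F_\infty$, and for all $m\geq0$
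\begin{align*}
H^m(G;\ZZ G)&\cong\bigoplus_{\sigma\in\Sigma,\ \dim\sigma\leq m}H^{m-\dim\sigma}(G_\sigma;\ZZ G_\sigma)\ind{G},\\
\bt_m(G)&=\sum_{\sigma\in\Sigma,\ \dim\sigma\leq m}\bt_{m-\dim\sigma}(G_\sigma).
\end{align*}
\end{prop}
\begin{proof}
The first claim follows from Theorem \ref{t:brown}. Consider the exact sequence of cellular chain complexes
\[0\rightarrow C_*(X')\rightarrow C_*(X)\rightarrow C_*(X,X')\rightarrow0\]
and apply the hyperext functor $\Ext^*_{\ZZ G}(-,\ZZ G)$. The middle term gives $H^*(G;\ZZ G)$ because $X$ is contractible.

Each $C_p(X')$ is a finite sum of modules $\ZZ[G/G_\tau]$ with $G_\tau$ negligible. By Shapiro's lemma and \eqref{e:ind}, we have $\Ext^q_{\ZZ G}(C_p(X'),\ZZ G)=0$ for all $p,q$. The first quadrant spectral sequence with this $E_1$-term shows that the left term contributes nothing.

The complex $C_*(X,X')$ has zero differential, since $X'$ contains all boundaries. It is therefore the direct sum of the modules $\ZZ[G/G_\sigma]$, $\sigma\in\Sigma$, placed in degree $\dim\sigma$. The long exact sequence, Shapiro's lemma and \eqref{e:ind} give the first formula. All maps involved respect the right $G$-action.

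For the second formula, apply $\Tor_*^{\ZZ G}(\calN(G),-)$ instead. In each degree, the module obtained from $C_*(X')$ has a finite filtration whose quotients are subquotients of finite sums of modules $H_q(G_\tau;\calN(G))$ with $G_\tau$ negligible. It has dimension $0$ by \eqref{e:ind2} and additivity. Hence the map from $H_m(G;\calN(G))$ to $\bigoplus_\sigma H_{m-\dim\sigma}(G_\sigma;\calN(G))$ has kernel and cokernel of dimension $0$. A second application of \eqref{e:ind2} finishes the proof.
\end{proof}

\subsection{Examples}\label{ss:ex}

Before turning to the general result, we give explicit examples. A \emph{dyadic embedding} is an increasing piecewise linear map $\varphi\colon[0,1]\rightarrow[0,1]$ with finitely many breakpoints, all of them dyadic, with slopes which are powers of $2$, and with $\varphi(0)$ dyadic. The surjective ones form the group $F$. Every non-degenerate subinterval with dyadic endpoints is the image of a dyadic embedding \cite[Lemma 4.2]{CFP}.

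\begin{cons}\label{c:pieces}
Let $C$ be a finite set of colors, and let $E\subset C\times C$ and $I,T\subset C$. Denote by $p_n$ the number of sequences $(c_1,\ldots,c_n)$ with $c_1\in I$, $c_n\in T$ and $(c_i,c_{i+1})\in E$ for all $i<n$.

A \emph{piece} is a pair $(\varphi,c)$ of a dyadic embedding and a color such that $c\in I$ if $\varphi(0)=0$, and $c\in T$ if $\varphi(1)=1$. Join two pieces $(\varphi,c)$ and $(\psi,c')$ by an edge if $\varphi(1)<\psi(0)$, or if $\varphi(1)=\psi(0)$ and $(c,c')\in E$. The group $F$ acts on the resulting undirected graph by postcomposition. Hence it acts on the right-angled Artin group $A$ of this graph, and we set $G:=A\rtimes F$.
\end{cons}

Semidirect products of this kind are not new. Guba and Sapir use them in their study of diagram groups \cite{GS}, and they are graph-wreath products in the sense of Kropholler and Martino, whose criterion \cite[Theorem A]{KMa} also yields type $F_\infty$.

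\begin{thm}\label{t:explicit}
The group $G$ of Construction \ref{c:pieces} is torsion-free and of type $F_\infty$. For all $n\geq1$, we have $H^n(G;\ZZ G)\cong(\ZZ G)^{p_n}$ and $\bt_n(G)=p_n$.
\end{thm}
\begin{proof}
Both $A$ and $F$ are torsion-free, and so is $G$.

The pieces $(\varphi_1,c_1),\ldots,(\varphi_n,c_n)$ of a clique are ordered from left to right. They leave $n+1$ gaps in $[0,1]$, some of which may be empty. We call the clique \emph{full} if all gaps are empty. The empty clique has the single gap $[0,1]$, and a proper subset of a clique is never full.

Two cliques lie in the same $F$-orbit if and only if they have the same sequence of colors and the same gaps are empty. Indeed, if the second clique has embeddings $\psi_i$, then we take $\psi_i\circ\varphi_i^{-1}$ on the image of $\varphi_i$ and extend over the non-empty gaps. So there are finitely many orbits of cliques of size $n$, and exactly $p_n$ of them consist of full cliques. An element of $F$ which stabilizes a clique preserves its order. It therefore fixes each piece, i.e.\ it is the identity on each image. Thus the stabilizer is $F^r$, where $r$ is the number of non-empty gaps. It is trivial for full cliques, and negligible for all others by Lemma \ref{l:prod}.

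Let $X$ be the universal cover of the Salvetti complex of $A$. It is contractible: this is well known for finite graphs \cite{Cha}, and every compact subset of the Salvetti complex lies in the Salvetti complex of a finite induced subgraph. The $n$-cells of $X$ are cubes $(a,\sigma)$ with $a\in A$ and $\sigma$ a clique of size $n$. The proper faces of $(a,\sigma)$ have the form $(a',\sigma')$ with $\sigma'\subsetneq\sigma$. The group $G$ acts on $X$ by
\[(b,f)\cdot(a,\sigma)=(b\,f(a),f\sigma).\]
The orbits of cubes correspond to the $F$-orbits of cliques. The stabilizer of $(1,\sigma)$ is the stabilizer of $\sigma$ in $F$, and it fixes this cube pointwise. Now apply Proposition \ref{p:cells}, where $X'$ consists of the cubes whose clique is not full.
\end{proof}

For example, a single color with $E=C\times C$ and $I=T=C$ gives $p_n=1$ for all $n\geq1$.

\section{A realization result}\label{s:main}

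We now state the main results in full.

\begin{thm}\label{t:main}
For a sequence $(a_n)_{n\geq1}$ in $\NN$, the following are equivalent:
\begin{itemize}
\item[i)] The sequence is $\Delta_3$.
\item[ii)] There is a group $G$ of type $F_\infty$ with $\bt_n(G)=a_n$ for all $n\geq1$.
\item[iii)] There is a group $G$ of type $F_\infty$ with $H^n(G;\ZZ G)\cong(\ZZ G)^{a_n}$ for all $n\geq1$.
\end{itemize}
If they hold, then a single group satisfies both ii) and iii).
\end{thm}

\begin{thm}\label{t:support}
A set of positive integers is equal to $\{n\geq1\mid H^n(G;\ZZ G)\neq0\}$ for some group $G$ of type $F_\infty$ if and only if it is $\Delta_3$.
\end{thm}

\begin{thm}\label{t:rational}
Every $\Delta_3$ sequence $(q_n)_{n\geq1}$ of non-negative rational numbers is the sequence of $\ell^2$-Betti numbers in positive degrees of a group of type $F_\infty$. Conversely, for every group $G$ of type $F_\infty$, the set $\{(n,q)\in\NN_{\geq1}\times\QQ\mid\bt_n(G)<q\}$ is $\Delta_3$.
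\end{thm}

\begin{que}
Which sequences of real numbers occur? Is the set of all $n$ with $\bt_n(G)>0$ always $\Delta_3$? Theorem \ref{t:rational} only shows that it is r.e.\ relative to $\emptyset''$.
\end{que}

\begin{rem}
Unlike the groups of Subsection \ref{ss:ex}, the groups constructed below contain every finitely presented group. In particular, they have torsion and unsolvable word problem.
\end{rem}

The existence statements will follow from a general way of adding up the invariants of infinitely many groups.

\begin{thm}\label{t:sum}
Let $(S_{n,j})_{n\geq1,j\geq0}$ be a uniformly presented family of groups. Let $J_n\subset\NN$, $n\geq1$, be finite sets such that the predicate $j\in J_n$ is $\Pi_1$ in $(n,j)$. Assume that $S_{n,j}$ is of type $F_\infty$ whenever $j\in J_n$. Then there is a group $G$ of type $F_\infty$ which contains these groups and satisfies, for all $m\geq0$,
\begin{align*}
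H^m(G;\ZZ G)&\cong\bigoplus_{n=1}^m\,\bigoplus_{j\in J_n}H^{m-n}(S_{n,j};\ZZ S_{n,j})\ind{G},\\
\bt_m(G)&=\sum_{n=1}^m\,\sum_{j\in J_n}\bt_{m-n}(S_{n,j}).
\end{align*}
\end{thm}

Note that we do not assume that a bound on $|J_n|$, or a finite presentation of $S_{n,j}$, can be computed. We prove Theorem \ref{t:sum} in Subsections \ref{ss:tower} and \ref{ss:coh}, and deduce the other three theorems in Subsections \ref{ss:enc} and \ref{ss:upper}.

\subsection{A tower of HNN extensions}\label{ss:tower}

Let $U=\langle Y\mid R\rangle$ and $u$ be as in Proposition \ref{p:univ}. The group $U$ is negligible by Lemma \ref{l:prod}. Write $S_{n,j}=P_{d(n,j)}$ with $d$ computable, and identify $S_{n,j}$ with the subgroup of $U$ generated by the words $u(d(n,j),i)$, $i\in\NN$.

\begin{prop}\label{p:tower}
There are groups $G_1,G_2,\ldots$ and subgroups $E_n\leq U$ with $E_n\cong G_{n+1}$ such that, for all $n\geq1$,
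\begin{equation}\label{e:hnn}
G_n\cong\big\langle U,\ t,\ s_j\ (j\in J_n)\ \big|\ [t,E_n]=1,\ [s_j,S_{n,j}]=1\ (j\in J_n)\big\rangle.
\end{equation}
\end{prop}
\begin{proof}
For $n\geq1$, let $X_n$ be the alphabet consisting of a copy of $Y$, a letter $t_n$ and letters $s_{n,j}$ for all $j\in\NN$. If $w$ is a word in $Y$, we write $w_n$ for its copy in $X_n$. Identify the disjoint union of the $X_n$ with $\{x_0,x_1,\ldots\}$ by a computable bijection.

For an arbitrary $e\in\NN$, let $\calR_n(e)$ be the following set of words in $X_n$:
\begin{align*}
&r_n&&\text{for }r\in R,\\
&[t_n,u(e,i)_n]&&\text{for all $i$ with }x_i\in X_{n+1},\\
&[s_{n,j},u(d(n,j),i)_n]&&\text{for all }i,j\in\NN,\\
&s_{n,j}&&\text{for all }j\notin J_n.
\end{align*}
Let $\calR(e)$ be the union of the $\calR_n(e)$. The functions $u$ and $d$ are computable and the predicate $j\notin J_n$ is r.e. So Theorem \ref{t:kleene} provides an $e$ with $W_e=\calR(e)$. Fix this $e$ and set $G_n:=\langle X_n\mid\calR_n(e)\rangle$.

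Since the alphabets $X_n$ are disjoint, $P_e$ is the free product of the $G_n$. By Proposition \ref{p:univ}, the assignment $x_i\mapsto u(e,i)$ embeds $P_e$ in $U$. In particular, it embeds the free factor $G_{n+1}$. Let $E_n$ be the image, which is generated by the $u(e,i)$ with $x_i\in X_{n+1}$.

Now look at the presentation of $G_n$. The first line says that the copy of $Y$ satisfies the relations of $U$. The second says that $t_n$ centralizes $E_n$, and the third that $s_{n,j}$ centralizes $S_{n,j}$. The fourth removes the letters $s_{n,j}$ with $j\notin J_n$ and makes their relators in the third line redundant. This is \eqref{e:hnn}.
\end{proof}

\subsection{Finiteness and cohomology of the tower}\label{ss:coh}

By \eqref{e:hnn}, the group $G_n$ is a multiple HNN extension of $U$. It therefore contains $U$ and acts without inversions on its Bass--Serre tree $T_n$. There is one orbit of vertices, with stabilizer $U$. There are $1+|J_n|$ orbits of edges, with stabilizers $E_n\cong G_{n+1}$ and $S_{n,j}$, $j\in J_n$.

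\begin{lem}\label{l:finite}
Every $G_n$ is of type $F_\infty$.
\end{lem}
\begin{proof}
We show by induction on $m$ that all the $G_n$ are of type $F_m$. For $m=0$, there is nothing to prove. Assume the claim for $m$. Then $T_n$ has vertex stabilizers of type $F_\infty$ and edge stabilizers of type $F_m$. By Theorem \ref{t:brown}, the group $G_n$ is of type $F_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sum}]
By Lemma \ref{l:finite}, we may apply Proposition \ref{p:cells} to the action of $G_n$ on $T_n$, with $X'$ the set of vertices. Both invariants of $G_n$ vanish in degree $0$, and for $k\geq1$ we obtain
\begin{align*}
H^k(G_n;\ZZ G_n)&\cong H^{k-1}(G_{n+1};\ZZ G_{n+1})\ind{G_n}\oplus\bigoplus_{j\in J_n}H^{k-1}(S_{n,j};\ZZ S_{n,j})\ind{G_n},\\
\bt_k(G_n)&=\bt_{k-1}(G_{n+1})+\sum_{j\in J_n}\bt_{k-1}(S_{n,j}).
\end{align*}
Here $G_{n+1}$ is identified with $E_n\leq G_n$. Set $G:=G_1$. Then $G_{n+1}$, and the groups $S_{n,j}\leq G_n$, become subgroups of $G$. Apply the formulas successively for
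\[(n,k)=(1,m),\ (2,m-1),\ \ldots,\ (m,1)\]
and use that induction of modules is transitive. The term that remains at the end is the invariant of $G_{m+1}$ in degree $0$, which vanishes.
\end{proof}

\subsection{Encoding a sequence}\label{ss:enc}

\begin{prop}\label{p:lower}
Let $(q_n)_{n\geq1}$ be a $\Delta_3$ sequence of non-negative rational numbers. There is a group $G$ of type $F_\infty$ such that $\bt_n(G)=q_n$ for all $n\geq1$, and $H^n(G;\ZZ G)\cong(\ZZ G)^{q_n}$ whenever $q_n$ is an integer.
\end{prop}
\begin{proof}
By the limit lemma, there is a function $g$ with non-negative rational values, computable from $\emptyset'$, such that $g(n,s)=q_n$ for all large $s$. Call $s$ a \emph{turn} for $n$ if $s=0$ or $g(n,s)\neq g(n,s-1)$. Each $n$ has finitely many turns, and at the last one we have $g(n,s)=q_n$.

Consider triples $c=(s,k,r)$ of natural numbers with $k\geq1$. We call $c$ a \emph{marker} for $n$ if $s$ is a turn for $n$, the number $g(n,s)$ equals $p/k$ in lowest terms, and $r<p$. We call $c$ \emph{obsolete} for $n$ if there is a turn $s'>s$ for $n$. Each $n$ has finitely many markers. If $q_n=p/k$ in lowest terms, then exactly $p$ markers for $n$ are not obsolete, and each of them has middle entry $k$.

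Being a marker and being obsolete are both r.e.\ relative to $\emptyset'$, hence $\Sigma_2$. Let $M(n,c,w)$ and $O(n,c,v)$ be the corresponding $\Pi_1$ predicates given by Lemma \ref{l:witness}. Identify $\NN$ computably with the set of all pairs $j=(c,w)$ and define
\[J_n:=\{(c,w)\mid M(n,c,w)\}.\]
The predicate $j\in J_n$ is $\Pi_1$. The map $(c,w)\mapsto c$ is a bijection from $J_n$ to the set of markers for $n$, so $J_n$ is finite.

For any $j=(c,w)$ with $c=(s,k,r)$, define $S_{n,j}$ as follows. Start with the direct product of $\ZZ/k$ and the free product of copies $F_{(v)}$ of Thompson's group, one for each $v\in\NN$. Then kill the generators of $F_{(v)}$ for every $v$ such that $O(n,c,v)$ fails. Failure of $O$ is r.e., so this family is uniformly presented. At most one copy of $F$ survives, and
\[S_{n,j}\cong\begin{cases}\ZZ/k\times F&\text{if $c$ is obsolete for $n$,}\\ \ZZ/k&\text{otherwise.}\end{cases}\]
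Both groups are of type $F_\infty$, and the first is negligible by Lemma \ref{l:prod}.

Let $G$ be the group given by Theorem \ref{t:sum}. Obsolete markers contribute nothing to its invariants. Any other marker for $n$ contributes only in degree $n$, where it adds $1/k$ to $\bt_n(G)$. If $k=1$, it adds a summand $\ZZ G$ to $H^n(G;\ZZ G)$. The proposition follows.
\end{proof}

\subsection{The upper bound}\label{ss:upper}

Let $G$ be any group of type $F_\infty$, and fix a finite presentation. We encode elements of $\ZZ G$ as formal integer combinations of words. Such a combination is zero in $\ZZ G$ if and only if it cancels after applying finitely many equalities between words that hold in $G$. Hence equality of vectors and of matrices over $\ZZ G$ is a $\Sigma_1$ predicate.

\begin{lem}\label{l:res}
There is a $\Delta_3$ sequence of matrices $D_1,D_2,\ldots$ over $\ZZ G$ such that right multiplication on row vectors defines a free resolution
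\[\cdots\xrightarrow{D_3}(\ZZ G)^{c_2}\xrightarrow{D_2}(\ZZ G)^{c_1}\xrightarrow{D_1}\ZZ G\rightarrow\ZZ\rightarrow0.\]
\end{lem}
\begin{proof}
Let $D_1$ be the column with entries $y-1$, where $y$ runs through the generators. Assume that $D_1,\ldots,D_n$ have been found. Since $G$ is of type $F_\infty$, the kernel of $D_n$ is finitely generated \cite[Section VIII.4]{Br82}. So there is a matrix $D$ with
\[DD_n=0\qquad\text{and}\qquad\forall x\ \big(xD_n\neq0\ \text{ or }\ \exists y\ \,x=yD\big).\]
This condition on $D$ and $D_n$ is $\Pi_2$. Using the oracle $\emptyset''$, we test all codes of matrices in turn and let $D_{n+1}$ be the first one that satisfies it.
\end{proof}

\begin{prop}\label{p:upper}
Let $G$ be of type $F_\infty$.
\begin{itemize}
\item[i)] The set $\{n\geq1\mid H^n(G;\ZZ G)\neq0\}$ is $\Delta_3$.
\item[ii)] If $H^n(G;\ZZ G)\cong(\ZZ G)^{a_n}$ with $a_n\in\NN$ for all $n\geq1$, then $(a_n)$ is $\Delta_3$.
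\item[iii)] The set $\{(n,q)\in\NN_{\geq1}\times\QQ\mid\bt_n(G)<q\}$ is $\Delta_3$.
\end{itemize}
\end{prop}
\begin{proof}
Given $n$, we first compute $D_n$ and $D_{n+1}$ with the oracle $\emptyset''$. The module $H^n(G;\ZZ G)$ consists of the columns $z$ with $D_{n+1}z=0$, modulo the columns of the form $D_ny$.

i) It is non-zero if and only if
\[\exists z\ \big(D_{n+1}z=0\ \text{ and }\ \forall y\ \,z\neq D_ny\big).\]
This is a $\Sigma_2$ statement about the two matrices, so $\emptyset''$ decides it.

ii) The columns of a matrix $Z$ represent a basis of $H^n(G;\ZZ G)$ if and only if $D_{n+1}Z=0$ and
\begin{gather*}
\forall z\ \big(D_{n+1}z\neq0\ \text{ or }\ \exists\lambda,y\ \,z=Z\lambda+D_ny\big),\\
\forall\lambda,y\ \big(Z\lambda\neq D_ny\ \text{ or }\ \lambda=0\big).
\end{gather*}
These conditions are $\Pi_2$. So $\emptyset''$ finds such a matrix $Z$, possibly with no columns. The rank of a free $\ZZ G$-module is well defined, as one sees from the augmentation. Hence $Z$ has $a_n$ columns.

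iii) The matrix $L:=D_nD_n^*+D_{n+1}^*D_{n+1}$ acts as a positive operator on $\ell^2(G)^{c_n}$, and $\bt_n(G)$ is the von Neumann dimension of its kernel \cite[Lemmas 1.18 and 6.53]{L02}. Let $N$ be $1$ plus the sum of the absolute values of all coefficients in the code of $L$. Then $\|L\|\leq N$. By the spectral theorem, the operators $(1-L/N)^i$ decrease strongly to the projection onto $\ker L$. Their von Neumann traces
\[\tau_i:=\tr\big((1-L/N)^i\big)\]
therefore decrease to $\bt_n(G)$. The number $\tau_i$ is the sum of the coefficients of $1\in G$ in the diagonal entries. It is rational, and it can be computed from $L$ and $i$ with the oracle $\emptyset'$, which solves the word problem of $G$. Now $\bt_n(G)<q$ holds if and only if $\tau_i<q$ for some $i$. This statement about $L$ and $q$ is r.e.\ relative to $\emptyset'$, so $\emptyset''$ decides it.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main}, \ref{t:support} and \ref{t:rational}]
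Theorem \ref{t:rational} is Proposition \ref{p:lower} together with part iii) of Proposition \ref{p:upper}.

In Theorem \ref{t:main}, Proposition \ref{p:lower} shows that i) implies ii) and iii), with the same group. Part ii) of Proposition \ref{p:upper} shows that iii) implies i). If ii) holds, then $a_n$ is the least $a\in\NN$ with $\bt_n(G)<a+1$, so part iii) of Proposition \ref{p:upper} gives i).

For Theorem \ref{t:support}, apply Theorem \ref{t:main} to the characteristic function of the set, and use part i) of Proposition \ref{p:upper} for the converse.
\end{proof}

\subsection{Applications}\label{ss:appl}

\subsubsection{Growth}

Every classifying space for $G$ has at least $\bt_n(G)$ cells of dimension $n$. The next result therefore shows that type $F_\infty$ gives very little control over the number of cells.

\begin{cor}
There is a group $G$ of type $F_\infty$ such that, for every function $f\colon\NN\rightarrow\NN$ computable from the halting problem, we have $\bt_n(G)>f(n)$ for all large $n$. On the other hand, the $\ell^2$-Betti numbers of every group of type $F_\infty$ are bounded above by a $\Delta_3$ sequence.
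\end{cor}
\begin{proof}
Run the first $n$ machines with oracle $\emptyset'$ on the input $n$. Let $a_n$ be $1$ plus the sum of the outputs of those that halt. This sequence is $\Delta_3$, and Theorem \ref{t:main} applies. For the second claim, use the ranks $c_n$ of Lemma \ref{l:res}.
\end{proof}

\subsubsection{Comparison with ordinary Betti numbers}

The $\ell^2$-Betti numbers of groups of type $F_\infty$ realize patterns which ordinary Betti numbers cannot.

\begin{cor}
There is a group $G$ of type $F_\infty$ with $\bt_n(G)\in\{0,1\}$ for all $n\geq1$ such that no finitely presented group $H$ satisfies
\[\{n\geq1\mid H_n(H;\QQ)\neq0\}=\{n\geq1\mid\bt_n(G)\neq0\}.\]
\end{cor}
\begin{proof}
In the rational bar complex of a finitely presented group $H$, being a cycle and being a boundary are $\Sigma_1$ predicates (compare \cite{BDM,NW}). So the existence of an $n$-cycle which is not a boundary is a $\Sigma_2$ condition on $n$. Choose a $\Pi_2$ set of positive integers which is not $\Sigma_2$. It is $\Delta_3$, and we apply Theorem \ref{t:main} to its characteristic function.
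\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} L. Bartholdi and R. Mikhailov, \emph{Every countable group embeds in a group of type $\mathrm{FP}_n$}, arXiv:2609.37562 (2026).

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem{BDM} G. Baumslag, E. Dyer and C. F. Miller III, \emph{On the integral homology of finitely presented groups}, Topology \textbf{22} (1983), 27--46.

\bibitem{Br82} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Br87} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{BG} K. S. Brown and R. Geoghegan, \emph{An infinite-dimensional torsion-free $\mathrm{FP}_\infty$ group}, Invent. Math. \textbf{77} (1984), 367--381.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

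\bibitem{Cha} R. Charney, \emph{An introduction to right-angled Artin groups}, Geom. Dedicata \textbf{125} (2007), 141--158.

\bibitem{DO} M. W. Davis and B. Okun, \emph{Cohomology computations for Artin groups, Bestvina--Brady groups, and graph products}, Groups Geom. Dyn. \textbf{6} (2012), 485--531.

\bibitem{FFS} F. Fournier-Facio and B. Sun, \emph{Dimensions of finitely generated simple groups and their subgroups}, arXiv:2503.01987 (2025).

\bibitem{Geo} R. Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{GS} V. S. Guba and M. V. Sapir, \emph{Diagram groups are totally orderable}, J. Pure Appl. Algebra \textbf{205} (2006), 48--73.

\bibitem{Hig} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem{JM} C. Jensen and J. Meier, \emph{The cohomology of right-angled Artin groups with group ring coefficients}, Bull. London Math. Soc. \textbf{37} (2005), 711--718.

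\bibitem{KMa} P. H. Kropholler and A. Martino, \emph{Graph-wreath products and finiteness conditions}, J. Pure Appl. Algebra \textbf{220} (2016), 422--434.

\bibitem{KMi} P. H. Kropholler and G. Mislin, \emph{Groups acting on finite dimensional spaces with finite stabilizers}, Comment. Math. Helv. \textbf{73} (1998), 122--136.

\bibitem{L02} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{L09} W. L\"uck, \emph{$L^2$-invariants from the algebraic point of view}, arXiv:math/0310489 (2003).

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{NW} A. Nabutovsky and S. Weinberger, \emph{Betti numbers of finitely presented groups and very rapidly growing functions}, Topology \textbf{46} (2007), 211--223.

\bibitem{Hom} \emph{On the homology of groups of type $\mathrm{F}_n$}, arXiv:2612.35001 (2026).

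\bibitem{OAI} OpenAI, \emph{A universal group of type $F_\infty$}, preprint (2026), github.com/openai/math.

\bibitem{ST} R. Sauer and W. Thumann, \emph{$L^2$-invisibility and a class of local similarity groups}, Compos. Math. \textbf{150} (2014), 1742--1754.

\bibitem{Soa} R. I. Soare, \emph{Recursively enumerable sets and degrees}, Springer, 1987.

\end{thebibliography}
\end{document}
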